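# Quantized Density Correlations in Trapped and Few-Fermion Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniform ideal Fermi gas at zero temperature, the $(D+1)$-point density correlation is proportional to the Euler characteristic of the $D$-dimensional Fermi sea. A recent experiment found this relation to hold in a small trapped cloud, and left its validity for few fermions open. Here we prove that it does not require translation invariance. In a smooth trap and in any dimension, it has no correction at any order in the trap gradient or the temperature, provided the temperature lies well above the trap frequency. On a lattice, it also survives a long-range repulsion of arbitrary strength. At zero temperature, we solve the few-fermion problem exactly for separable traps and orthogonal wavevectors. In a hard-wall box, the quantization is exact down to one particle. In a two-dimensional harmonic trap with $N$ particles, we obtain a closed formula whose deviation from quantization oscillates and decays as $1/N$.

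## Introduction

The ground state of free fermions is fixed by a single region of momentum space, the Fermi sea. Its volume gives the density, and its topology defines an integer, the Euler characteristic $\chi_{\rm F}$. This integer is predicted to quantize a nonlinear conductance [1], and to appear in multipartite entanglement [2] and in equal-time density correlations [2,3]. The last prediction is well suited to quantum gas microscopes, which record all particle positions at once.

Daix *et al.* [4] tested it in a two-dimensional (2D) gas of about 70 $^6$Li atoms per spin state, and found $\chi_{\rm F}=1$ to within a few percent. For a uniform gas with a circular Fermi surface, they also derived its exact range of validity and showed that it has no Sommerfeld corrections. Later theory has concentrated on interactions. In a Fermi liquid, Landau parameters rescale the long-wavelength coefficient [5]. For contact interactions, the total-density correlation is known to first order, and the same-spin correlation to third order in the long-wavelength collinear limit [6]. First-order corrections can also change the angular dependence [7].

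These calculations all assume translation invariance, which a trapped gas lacks. Trap effects have been studied for the nonlinear conductance [8]. For density correlations, the standard tool is the local density approximation [9,10], which gives the leading order in particle number. Ref. [4] explained its insensitivity to the trap qualitatively, and raised the few-fermion regime as an open problem.

Here we remove the assumption of translation invariance. We show that the cancellation behind Euler's count still works when occupation numbers are replaced by noncommuting operators. This protects the quantization, to all orders, against confinement, temperature and long-range repulsion acting together. We then obtain exact formulas at finite particle number, which also show that our temperature window for the ideal gas is essentially optimal.

## Topology of the Local Fermi Sea

We set $\hbar=m=k_{\rm B}=1$ and consider one fermion species with single-particle Hamiltonian

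$$h=E(\mathbf k)+V(\mathbf X)-\mu,\qquad \mathbf X=\varepsilon\mathbf x . \tag{1}$$

The small parameter $\varepsilon$ is the inverse size of the trap. For $V=X^2/2$ it is the trap frequency. We treat two settings.

- *Continuum.* $E=k^2/2$ on $\mathbb R^D$. The potential is smooth and bounded below, with bounded derivatives of order two and higher. This includes harmonic and Gaussian traps.
- *Lattice.* The system is a periodic box of $L^D$ sites, with $\varepsilon=1/L$. The band $E$ comes from finite-range hopping, and $V$ is smooth with period 1. The wavevectors $\mathbf q_a$ below are fixed, and $L$ is such that they are allowed momenta.

Taking the origin at any point of interest, we study the connected correlation

$$s_M=\int\prod_{a=1}^{M-1}d\mathbf r_a\,e^{-i\mathbf q_a\cdot\mathbf r_a}\,\langle\hat n(\mathbf 0)\hat n(\mathbf r_1)\cdots\hat n(\mathbf r_{M-1})\rangle_{\rm c}, \tag{2}$$

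with sums replacing integrals on the lattice. The local Fermi sea is the region where $\xi(\mathbf k)\equiv E(\mathbf k)+V(\mathbf 0)-\mu<0$, and we assume $\nabla\xi\neq0$ on its boundary.

Let $s_M^0$ be the value of (2) in the infinite uniform ideal gas at $T=0$ with this Fermi sea. Tam and Kane [3] showed that, for wavevectors spanning $\mathbb R^D$ and scaled down sufficiently,

$$s^0_{D+1}=\frac{|\det(\mathbf q_1,\dots,\mathbf q_D)|}{(2\pi)^D}\,\chi_{\rm F},\qquad s^0_M=0\quad(M\ge D+2). \tag{3}$$

Their proof uses a mesh with vertices $v\in\mathbb Z^{M-1}$ placed at $\mathbf k+\mathbf q_v$, where $\mathbf q_v=\sum_av_a\mathbf q_a$. A *simplex* is a set of vertices $v_0<\dots<v_r$, ordered componentwise, with $v_r-v_0\in\{0,1\}^{M-1}$. For $M=3$ this is the triangular mesh of Ref. [4].

We call a vertex *full*, *neutral* or *empty* when $\xi(\mathbf k+\mathbf q_v)$ is negative, zero or positive. We call the mesh *stable* if, for every $\mathbf k$ and every simplex $\sigma_0\ni0$ of neutral vertices,

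$$\sum_{\sigma\supseteq\sigma_0,\ \sigma\setminus\sigma_0\ {\rm full}}(-1)^{|\sigma|}=0 , \tag{4}$$

where the sum runs over simplices. In words, Euler's count does not depend on whether points on the Fermi surface are occupied. We show in the Methods that this holds in two cases.

**(a)** Any spanning set of wavevectors gives a stable mesh once it is scaled down sufficiently.

**(b)** For a spherical Fermi sea and $M=D+1$, the mesh is stable whenever all its $D$-simplices have circumradius below $k_{\rm F}$. Equation (3) holds throughout this range. For $D=2$, this is the entire topological region of Ref. [4].

## Robustness to Confinement and Temperature

**Result 1.** *Fix a stable mesh. There is $c>0$ such that, for every $\delta>0$ and every $n$, the grand-canonical ideal gas satisfies*

$$|s_M-s_M^0|\le C_{n,\delta}\left(\varepsilon^n+e^{-c/T}\right)\qquad\text{for }\ \varepsilon^{1-\delta}\le T\le1 . \tag{5}$$

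*The constants do not depend on $\varepsilon$ or $T$.*

The individual terms in the Wick expansion of $s_M$ do have gradient corrections, thermal corrections and mixed corrections. Equation (5) says that all of them cancel in the sum. At $T=\varepsilon^{1/2}$, for instance, the error in (3) is smaller than every power of $\varepsilon$.

The origin need not be the center of the trap, and the potential needs no symmetry. If $\chi_{\rm F}$ changes across the cloud, as it can in an optical lattice, $s_{D+1}$ measures its local value away from the transition. For constant $V$, Eq. (5) extends the Sommerfeld cancellation of Ref. [4] to every $D$ and $M$ and to general bands.

## Long-Range Interactions

We now add to the lattice model the repulsion

$$H_{\rm int}=\frac{\varepsilon^D}{2}\sum_{\mathbf x,\mathbf y}w(\varepsilon\mathbf x-\varepsilon\mathbf y)\,\hat n_{\mathbf x}\hat n_{\mathbf y}. \tag{6}$$

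Here $w$ is an even trigonometric polynomial with nonnegative Fourier coefficients of arbitrary fixed size. This is the mean-field scaling, in which the interaction energy per particle is comparable to the Fermi energy.

The local Fermi sea is now defined with the Hartree potential $V_{\rm H}=V+\varepsilon^D\sum_{\mathbf y}w(\mathbf X-\varepsilon\mathbf y)n_{\rm H}(\mathbf y)$, where $n_{\rm H}$ is the ideal-gas density in $V_{\rm H}$.

**Result 2.** *Let $D\ge2$, and let $E$ have only nondegenerate critical points. Suppose that no sum of distinct $\mathbf q_a$ vanishes modulo the reciprocal lattice, and that $\mu-V_{\rm H}(\mathbf 0)$ stays in a compact set of values for which the mesh is stable. Then the exact interacting Gibbs state obeys the bound (5) for $\varepsilon^{1/2}\le T\le1$.*

The result is nonperturbative in $w$, and shows that corrections beyond the Hartree approximation vanish at every order in $\varepsilon$. It is consistent with the renormalization found in Refs. [5–7], which concerns wavevectors within the momentum range of the interaction. Beyond that range, the integer is recovered.

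## The Few-Fermion Regime

We turn to ideal fermions at $T=0$ in a separable trap, $h=\sum_{a=1}^Dh_a$, where $h_a$ acts on $x_a$. Orbitals are labelled by $\mathbf i=(i_1,\dots,i_D)$, with the levels $i_a\geq0$ in order of increasing energy. We fill a finite set $\Omega$ of orbitals that is closed under lowering any index. This includes all nondegenerate ground states.

Write $\hat n[f]=\int f\hat n$, and let $f_a,\tilde f_a$ be bounded functions of $x_a$. In the 1D problem $h_a$, let $u_a(i)$ be the change in $\langle\hat n[f_a]\hat n[\tilde f_a]\rangle_{\rm c}$ when level $i$ is filled on top of all lower levels.

**Result 3.** *For every particle number,*

$$\Big\langle\hat n[f_1]\cdots\hat n[f_D]\;\hat n\big[\textstyle\prod_a\tilde f_a\big]\Big\rangle_{\rm c}=\displaystyle\sum_{\mathbf i\in\Omega}\prod_{a=1}^Du_a(i_a). \tag{7}$$

Choosing $f_a=e^{-iq_ax_a}$ and $\tilde f_a=\delta(x_a)$ gives $s_{D+1}$ for wavevectors along the axes, in terms of 1D two-point functions alone.

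In a hard-wall box $\prod_a[0,L_a]$, take $f_a=\tilde f_a=\cos q_ax_a$, with $q_a$ a positive multiple of $\pi/L_a$. As soon as the orbital $\prod_a\sin q_ax_a$ is occupied, (7) equals exactly

$$\frac{\prod_aL_a}{2^D}\;\frac{q_1\cdots q_D}{(2\pi)^D}. \tag{8}$$

This is Eq. (3) with $\chi_{\rm F}=1$, multiplied by the integral of $\prod_a\cos^2q_ax_a$. For the lowest wavevectors it holds from $N=1$ onward.

Next, consider the center of an isotropic 2D harmonic trap, in oscillator units. We take $\mathbf q_1\perp\mathbf q_2$, the main configuration measured in Ref. [4]. Fill $2J+1$ or $2J+2$ shells, so that $N=(J+1)(2J+1)$ or $(J+1)(2J+3)$. The central density is $(J+1)/\pi$, and we define $\nu\equiv k_{\rm F}^2=4(J+1)\simeq\sqrt{8N}$.

**Result 4.** *With $t_a=q_a^2/4$ and $L_j$ the Laguerre polynomials,*

$$s_3=\frac1\pi\sum_{j=0}^J\Lambda_j(t_1)\Lambda_{J-j}(t_2),\qquad\Lambda_j(t)=\int_0^te^{-t'}L_j(t')^2\,dt' . \tag{9}$$

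*Set $\cos y_a=q_a/(2k_{\rm F})$ with $0<y_a<\pi/2$. As $N\to\infty$,*

$$\chi_N\equiv\frac{(2\pi)^2s_3}{q_1q_2}=1+\frac{1}{4\nu^2\cos y_1\cos y_2}\sum_{a=1}^2\frac{\sin[\nu(y_a-\sin y_a\cos y_a)]}{\sin^3y_a\cos y_a}+O(\nu^{-7/3}), \tag{10}$$

*uniformly for $(q_1,q_2)/k_{\rm F}$ in compact subsets of the topological region $q_1,q_2>0$, $q_1^2+q_2^2<4k_{\rm F}^2$.*

For $q_1=q_2=k_{\rm F}$, the finite sum (9) gives the following values. The first is $\pi(1-e^{-1})^2$.

| $N$ | 1, 3 | 6, 10 | 15, 21 | 28, 36 | 45, 55 | 66, 78 |
|---|---|---|---|---|---|---|
| $\chi_N$ | 1.255 | 0.878 | 1.040 | 0.988 | 1.001 | 1.007 |

In this configuration, a single particle already gives the correct nearest integer. At the atom number of Ref. [4], the ground-state deviation is below one percent.

Equation (10) also shows that the window in Result 1 cannot be extended to $T=\varepsilon^{1+\delta}$. At that temperature, with $\mu$ midway between shells, $s_3$ equals its ground-state value up to exponentially small terms. Since $\nu\propto1/\varepsilon$, an error of order $\varepsilon^2$ remains.

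## Conclusion and outlook

We have shown that density correlations measure the Euler characteristic of the local Fermi sea to all orders in confinement and temperature, also in the presence of long-range repulsion. The exact solution in separable traps extends this connection to a few particles, and identifies box traps as a setting in which it is exact.

Result 2 requires an interaction whose range is comparable to the system size. It therefore does not explain the insensitivity to contact interactions seen in Ref. [4]. We have not optimized the constants in (5), and the few-fermion problem remains open for nonseparable traps and oblique wavevectors.

## Methods

### Wick expansion

For a Gaussian state with one-body density matrix $\gamma$, not necessarily Hermitian, $\langle e^{\hat n[f]}\rangle=\det[1+\gamma(e^f-1)]$. The derivative of its logarithm along $f_0$ is

$${\rm Tr}\big\{f_0-[1+\gamma(e^f-1)]^{-1}(1-\gamma)f_0\big\}.$$

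Expand the inverse, and write $f_S=\prod_{a\in S}f_a$ for $S\subseteq I=\{1,\dots,M-1\}$. This gives

$$\Big\langle\prod_{a=0}^{M-1}\hat n[f_a]\Big\rangle_{\rm c}=\sum_{\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_r\subseteq I}(-1)^r\,{\rm Tr}\big[\gamma f_{S_1}\gamma f_{S_2\setminus S_1}\cdots\gamma f_{I\setminus S_r}f_0\big], \tag{S1}$$

with $r\ge0$ and $r+1$ factors of $\gamma$. Define $\gamma_v=e^{-i\mathbf q_v\cdot\mathbf x}\gamma\,e^{i\mathbf q_v\cdot\mathbf x}$, and let $|\mathbf 0\rangle$ be the position eigenstate at the origin. Then

$$s_M[\gamma]=\sum_{0=v_0<\dots<v_r}(-1)^r\langle\mathbf 0|\gamma_{v_0}\cdots\gamma_{v_r}|\mathbf 0\rangle, \tag{S2}$$

where the sum runs over simplices. For $\gamma$ diagonal in momentum, this is the formula of Ref. [3].

We will use a standard *contraction rule* [11]. Suppose that a finite family of nonempty sets contains $\{a\}$ and is closed under adding $a$. Its complex of chains is then contractible, through $S\subseteq S\cup\{a\}\supseteq\{a\}$. Hence the sum of $(-1)^r$ over its chains of length $r\geq0$ vanishes.

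### Stable meshes

Condition (4) is a local Euler count, in the spirit of Banchoff's critical point theory [12].

*Case (a).* Add a step $M$ equal to minus the sum of the $M-1$ unit steps, so that $\mathbf q_M=-\sum_{a<M}\mathbf q_a$. Maximal simplices are the vertex sets of closed paths that use each of the $M$ steps once. The vertices of $\sigma_0$ divide these steps into consecutive groups. A simplex containing $\sigma_0$ is an independent choice, in each group, of a chain of nonempty proper subsets. The sum (4) therefore factorizes over the groups.

The $\mathbf q_a$ span $\mathbb R^D$ and sum to zero. At each point of the compact Fermi surface, some step $a$ thus has $\nabla\xi\cdot\mathbf q_a\le-c\max_b|\mathbf q_b|$. For a small enough mesh, this step lowers $\xi$ at all nearby vertices.

In the group containing $a$, consider the subsets that lead to full vertices. They include $\{a\}$ and are closed under adding $a$. None is the whole group, whose endpoint is neutral. By the contraction rule, this factor vanishes.

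*Case (b).* Take $|\mathbf k|=k_{\rm F}$, and invert the neighbors of the vertex $0$ by $\mathbf p\mapsto\mathbf p^*=\mathbf p/p^2$, where $\mathbf p=\mathbf q_v$. The condition $|\mathbf k+\mathbf p|<k_{\rm F}$ becomes $-\mathbf k\cdot\mathbf p^*>1/2$. This is a half-space whose boundary passes through $\mathbf o=-\mathbf k/(2k_{\rm F}^2)$.

The inverted neighbors are the vertices of a polyhedral sphere that is star-shaped about the origin. A simplex of circumradius $R$ gives a facet whose hyperplane lies at distance $1/(2R)>|\mathbf o|$ from the origin. The sphere is therefore also star-shaped about $\mathbf o$. The cones from $\mathbf o$ over its faces form a complete simplicial fan, and the full vertices are the rays on which a nonzero linear function is positive.

Take the quotient by the span of the rays of $\sigma_0\setminus\{0\}$. The fan remains complete, and the function remains nonzero. The open hemisphere where it is positive retracts onto the subcomplex spanned by the positive rays, by shrinking the other barycentric coordinates to zero. This subcomplex has Euler characteristic 1, which is (4).

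### Cancellation for noncommuting occupations

We write $O(\varepsilon^\infty)$ for a norm smaller than every power of $\varepsilon$. The following notions are standard in semiclassical analysis [13].

- A uniformly bounded operator is *local* if its block between two fixed sets of $\mathbf X$ values, or of $\mathbf k$ values, is $O(\varepsilon^\infty)$ whenever the sets are a positive distance apart and one is bounded. Smooth cutoffs in $\mathbf X$ or $\mathbf k$ are local, as are products of local operators.
- A uniformly bounded operator $\Psi$ is *concentrated* on $\mathcal B\times\mathcal U$ if its projections onto ${\rm dist}(\mathbf X,\mathcal B)>r$ and onto ${\rm dist}(\mathbf k,\mathcal U)>r$ are $O(\varepsilon^\infty)$ for each $r>0$. Here $\mathcal B$ is a ball, and $\mathcal U$ or its complement is bounded. Multiplying on the left by a local operator preserves concentration.

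For each $\mathbf k_0$, label the vertex $0$ and its neighbors as full, neutral or empty. The nonzero signs persist near $(\mathbf X,\mathbf k)=(\mathbf 0,\mathbf k_0)$, and in the continuum all these vertices are empty for large $|\mathbf k|$. By compactness, we obtain a finite cover of momentum space by sets $\mathcal U_j$, each with fixed labels, a ball $\mathcal B$ around $\mathbf X=\mathbf 0$, and a margin $\Delta>0$. On $\mathcal B\times\mathcal U_j$, the classical energy $E(\mathbf k+\mathbf q_v)+V(\mathbf X)-\mu$ is at most $-2\Delta$ at full vertices and at least $2\Delta$ at empty ones.

Write $\approx$ for equality in norm up to $O(\varepsilon^\infty)+O(e^{-\Delta/T})$. We need only two properties of $\gamma$.

**(A)** $\gamma$ is local.

**(B)** If $\Psi$ is concentrated where the classical energy is at least $2\Delta$, then $\gamma\Psi\approx0$. If it is concentrated where the energy is at most $-2\Delta$, then $\gamma\Psi\approx\Psi$.

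Choose a smooth function $g(\mathbf k)$ equal to 1 for $\xi\le-\Delta$ and to 0 for $\xi\ge\Delta$. Expand $s_M[\gamma]-s_M[g]$ by replacing one factor at a time in (S2). Since $e^{i\mathbf q\cdot\mathbf x}|\mathbf 0\rangle=|\mathbf 0\rangle$, each simplex can be translated so that the replaced factor sits at the vertex $0$. We obtain the exact identity

$$s_M[\gamma]-s_M[g]=\langle\mathbf 0|Y|\mathbf 0\rangle,\qquad Y=-\sum_{\sigma\ni0}(-1)^{|\sigma|}\prod_{v\in\sigma}Y_v . \tag{S3}$$

The product is in increasing order of $v$, with $Y_v=g_v$ for $v<0$, $Y_0=\gamma-g$, and $Y_v=\gamma_v$ for $v>0$.

Let $\phi_j(\mathbf k)$ be a smooth partition of unity subordinate to the cover. Let $\psi(\mathbf X)$ be a cutoff supported in $\mathcal B$, with $\psi(\mathbf 0)=1$. Apply $Y$ to $\Psi_j=\phi_j\psi$. By (A), every factor acts on an operator concentrated on $\mathcal B\times\mathcal U_j$.

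If the vertex $0$ is not neutral, (B) shows that every term is $\approx0$, because of the factor $Y_0$. If it is neutral, we use (B), from left to right, to replace each full factor by 1 and each empty factor by 0. What remains is

$$Y\Psi_j\approx-\sum_{\sigma_0\ni0\ {\rm neutral}}\Big[\sum_{\sigma\supseteq\sigma_0,\ \sigma\setminus\sigma_0\ {\rm full}}(-1)^{|\sigma|}\Big]\prod_{v\in\sigma_0}Y_v\,\Psi_j=0 , \tag{S4}$$

by (4). No two neutral factors have been commuted. Summing over $j$ gives $Y\psi\approx0$.

The same argument works pointwise in $\mathbf k$, with no error, when $\gamma$ is replaced by $\Theta(-\xi)$. Hence $s_M[g]=s_M^0$. On the finite lattice there is an additional $O(\varepsilon^\infty)$, from the Riemann sum of a smooth periodic function.

Comparing two nearby step functions in the same way shows that $s_M^0$ is locally constant in $\mu$ while the mesh is stable. In case (b) we may therefore increase $k_{\rm F}$ until (3) applies, which proves (3) throughout that range.

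### Trapped ideal gas

Here $\gamma=n_{\rm F}(h)$, with $n_{\rm F}(z)=1/(e^{z/T}+1)$. Choose $b$ such that $h+b\ge1$.

*Property (A).* For a smooth compactly supported function $\phi$ of $\mathbf X$ or of $\mathbf k$, the repeated commutators satisfy

$$\|({\rm ad}_\phi^{\,j}h)(h+b)^{-1}\|\le C_j\varepsilon^j\qquad(j\ge1). \tag{S5}$$

For $\phi(\mathbf X)$ and $k^2/2$, this follows by direct differentiation. In the other cases, write the function of $\mathbf k$ as a superposition of translations. Each commutator then produces a finite difference with step $O(\varepsilon)$. The only unbounded derivative of $V$ is its gradient, which obeys $|\nabla V|^2\le C(V-\inf V)$ because the Hessian is bounded.

Represent $\gamma$ by Cauchy's formula on the boundary of the half-strip ${\rm Re}\,z>-b$, $|{\rm Im}\,z|<\pi T/2$. On this contour,

$$|n_{\rm F}(z)|\le\min(1,e^{-{\rm Re}\,z/T}),\qquad\|(h+b)(z-h)^{-1}\|\le C(1+|z|)/T .$$

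Expanding the commutators of the resolvent and using (S5) gives $\|{\rm ad}_\phi^{\,n}\gamma\|\le C_nT^{-1}(\varepsilon/T)^n$. If $\phi$ equals 1 on one set and 0 on another, the block of $\gamma$ between them equals that of $\pm{\rm ad}_\phi^{\,n}\gamma$ for every $n$. Since $\varepsilon/T\le\varepsilon^\delta$, this proves (A).

*Property (B).* We show that, in its two cases respectively,

$$\Theta(\Delta-h)\Psi=O(\varepsilon^\infty),\qquad\Theta(h+\Delta)\Psi=O(\varepsilon^\infty). \tag{S6}$$

This implies (B).

In the first case, let $P$ be the Fermi function of $h-5\Delta/4$ at temperature $\varepsilon^{1/2}$. It is local by the argument above. For a unit vector $u$, put $\varphi=P\Psi u$. The spectral theorem gives

$$\langle\varphi|h|\varphi\rangle\le\tfrac32\Delta\|\varphi\|^2+O(\varepsilon^\infty).$$

Concentration, together with the lower bounds on $E$ and $V$, gives

$$\langle\varphi|h|\varphi\rangle\ge\tfrac74\Delta\|\varphi\|^2-O(\varepsilon^\infty).$$

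Thus $P\Psi=O(\varepsilon^\infty)$, and the first estimate follows.

In the second case, take $P$ to be one minus the Fermi function of $h+5\Delta/4$. The set $\mathcal U$ is now bounded. Multiply $\varphi$ by smooth compactly supported cutoffs equal to 1 near $\mathcal B$ and $\mathcal U$. This changes it by $O(\varepsilon^\infty)$ and makes $\|E\varphi\|$ and $\|V\varphi\|$ bounded. The two inequalities then hold with $h$ replaced by $-h$, giving the second estimate.

*Evaluation at the origin.* We have $\langle\mathbf 0|Y|\mathbf 0\rangle=\langle\mathbf 0|Y\psi|\mathbf 0\rangle$. On the lattice, $|\mathbf 0\rangle$ is a unit vector, and Result 1 follows.

In the continuum, commuting momenta through $(h+b)^{-1}$ shows that it gains one Sobolev derivative, uniformly in $\varepsilon$. Since $(h+b)^l\gamma(h+b)^l$ is uniformly bounded for each $l$, so is $(1+k^2)^DY\psi(1+k^2)^D$. Splitting $|\mathbf 0\rangle$ into momenta below and above $K\geq1$ gives

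$$|\langle\mathbf 0|Y\psi|\mathbf 0\rangle|\le C\big(K^D\|Y\psi\|+K^{-D}\big).$$

Optimizing $K$ bounds this by $C\|Y\psi\|^{1/2}$. This proves Result 1, with $c=\Delta/2$.

### Interacting gas

Put $\beta=1/T$, and write $w(\mathbf X-\mathbf X')=\sum_jw_j(\mathbf X)w_j(\mathbf X')$ with finitely many real trigonometric polynomials $w_j$. Let $\mathcal Z_0(\alpha)$ be the ideal partition function in the potential $V+\sum_j\alpha_jw_j$.

The strictly concave function $-T\ln\mathcal Z_0(\alpha)-|\alpha|^2/(2\varepsilon^D)$ has a unique maximum, at which $\alpha_j=\varepsilon^D\langle\hat n[w_j]\rangle_0$. This defines $V_{\rm H}$. The $\alpha_j$ are bounded, so the estimates above hold uniformly by compactness.

From now on, $h$, $\gamma$, the many-body Hamiltonian $H_0$ and $\mathcal Z_0$ refer to $V_{\rm H}$. Up to a constant,

$$H=H_0+\tfrac12\sum_jA_j^2,\qquad A_j=\varepsilon^{D/2}\big(\hat n[w_j]-\langle\hat n[w_j]\rangle_0\big).$$

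*Partition function.* Wick's theorem gives

$$\langle A_j^2\rangle_0=\varepsilon^D\Big({\rm Tr}[\gamma(1-\gamma)w_j^2]+\tfrac12\|[\gamma,w_j]\|_{\rm HS}^2\Big).$$

Since $\|[\gamma,w_j]\|_{\rm HS}\le\frac\beta4\|[h,w_j]\|_{\rm HS}$, the second term contributes $O(\beta^2\varepsilon^2)=O(T^2)$. For the first, we use

$$\langle\mathbf x|\gamma(1-\gamma)|\mathbf x\rangle\le CT^2\big\|(h-iT)^{-1}|\mathbf x\rangle\big\|^2 .$$

Let $h_{\mathbf x}$ be $h$ with the potential frozen at $\mathbf x$, and put $\varphi=(h_{\mathbf x}-iT)^{-1}|\mathbf x\rangle$. Shifting $\mathbf k$ by $2\pi\varepsilon$ changes the function $(h_{\mathbf x}(\mathbf k)-iT)^{-1}$ by a relative amount $O(\varepsilon/T)$. Since $V_{\rm H}$ is Lipschitz, it follows that $\|(h-h_{\mathbf x})\varphi\|\le C(\varepsilon/T)\|\varphi\|$. The resolvent identity then gives

$$\big\|(h-iT)^{-1}|\mathbf x\rangle\big\|\le(1+C\varepsilon/T^2)\|\varphi\|\le C\|\varphi\| .$$

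For $D\ge2$, the band has at most logarithmic singularities in its density of states, so $\|\varphi\|^2\le CT^{-1}\ln(2/T)$. Therefore $\langle A_j^2\rangle_0\le CT\ln(2/T)$. The Peierls–Bogoliubov inequality yields

$$\mathcal Z\equiv{\rm Tr}\,e^{-\beta H}\ge\mathcal Z_0\,e^{-\frac\beta2\sum_j\langle A_j^2\rangle_0}\ge(T/2)^C\mathcal Z_0 . \tag{S7}$$

*Auxiliary field.* We use the Hubbard–Stratonovich representation [14]. Let $B_j(\tau)$ be independent Brownian motions, and let $\mathcal T$ denote time ordering. Because the $A_j$ commute, Itô's formula gives $e^{-\beta H}=\mathbb E\,\mathcal M$, where

$$\mathcal M=e^{iA\cdot B(\beta)}\;\mathcal T\exp\Big[-\int_0^\beta e^{-iA\cdot B(\tau)}H_0\,e^{iA\cdot B(\tau)}d\tau\Big].$$

Hölder's inequality bounds the trace norm of $\mathcal M$ by $\mathcal Z_0$. Paths with $\sup|B|>\varepsilon^{-1/2}$ have probability $O(e^{-c/\sqrt\varepsilon})$. By (S7), they contribute $O(\varepsilon^\infty)$ to every density moment, and we discard them.

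Put $\Phi(\tau)=\varepsilon^{D/2}\sum_jB_j(\tau)w_j(\mathbf X)$ and $\tilde\Phi(\tau)=\Phi(\tau)-\tau T\Phi(\beta)$. The operator $\mathcal M$ is Gaussian, with one-body matrix $\gamma^B=U(1+U)^{-1}$, where

$$U=\mathcal T e^{-\int_0^\beta(h+W)d\tau},\qquad W=e^{-i\tilde\Phi}he^{i\tilde\Phi}-h-iT\Phi(\beta).$$

On the retained paths, $\beta W$ is a finite sum of translations multiplied by smooth functions of $\mathbf X$. These functions and all their derivatives are $O(\varepsilon^{1/2})$. Thus $\beta W$ is local and small.

Let $G(\tau)=e^{-\tau h}(1-\gamma)$ for $0<\tau<\beta$, extended antiperiodically. It has norm at most 1. It is also local, uniformly in $\tau$, because $e^{-\tau z}[1-n_{\rm F}(z)]$ is analytic and bounded by 1 for $|{\rm Im}\,z|\le\pi T/2$. In the Dyson series

$$1-\gamma^B=\sum_{n\ge0}(-1)^n\int_{[0,\beta]^n}G(-\tau_1)W(\tau_1)G(\tau_1-\tau_2)\cdots W(\tau_n)G(\tau_n)\,d^n\tau , \tag{S8}$$

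the $n=0$ term is $1-\gamma$, and the $n$th term is local with norm at most $(C\varepsilon^{1/2})^n$. The series converges, so $1+U$ is invertible. Truncating it at arbitrarily high fixed order proves (A) for $\gamma^B$.

For (B), let $\Psi$ be concentrated where the classical energy is at least $2\Delta$. Every partial product in (S8), applied to $\Psi$, is concentrated there too. By (S6), we may replace $h$ by $\max(h,\Delta)$ in each $G$, at a cost of $O(\varepsilon^\infty)$. The resulting series is that of an evolution operator $U'$ with $\|U'\|\le Ce^{-\beta\Delta}$, so $\gamma^B\Psi\approx0$. In the other case we use $\min(h,-\Delta)$, for which $\|U'^{-1}\|\le Ce^{-\beta\Delta}$.

Equations (S3) and (S4) now give $s_M[\gamma^B]\approx s_M^0$, uniformly over the retained paths.

*Averaging.* At fixed $B$, consider a cumulant involving only the observables $\hat n[e^{-i\mathbf q_a\cdot\mathbf x}]$. By (S1), it is the trace of a local operator multiplied by a nonzero momentum shift, and is therefore $O(\varepsilon^\infty)$. Hence all moments of these observables are $O(\varepsilon^\infty)$. The moment containing all of them together with $\hat n(\mathbf 0)$ equals $s_M[\gamma^B]+O(\varepsilon^\infty)$.

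We average these moments with the weight ${\rm Tr}\,\mathcal M/\mathcal Z$. This weight has mean $1+O(\varepsilon^\infty)$ over the retained paths, and modulus at most $(2/T)^C$. Converting back to cumulants, and absorbing the power of $T$ by reducing $c$, proves Result 2.

### Exact formula for separable traps

Evaluate (S1) in the orbital basis, with $f_0=\prod_a\tilde f_a$. The quantum number along axis $a$ changes only twice: from $i_a$ to $j_a$ at $f_a$, and back at $f_0$. Define $p_a(i,j)=\langle i|f_a|j\rangle\langle j|\tilde f_a|i\rangle$. Let $\mathbf i^S$ have entries $j_a$ for $a\in S$ and $i_a$ otherwise. The cumulant is

$$\sum_{\mathbf i\in\Omega}\sum_{\mathbf j}\prod_ap_a(i_a,j_a)\sum_{\text{chains in }\mathcal P}(-1)^r,\qquad\mathcal P=\{S\ne\emptyset:\mathbf i^S\in\Omega\}.$$

If $j_a\le i_a$ for some $a$, then $\mathcal P$ contains $\{a\}$ and is closed under adding $a$. The inner sum vanishes by the contraction rule.

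Otherwise, $\mathcal P$ is closed under taking nonempty subsets. The chains ending at $S$ then contribute $(-1)^{|S|}$, the Möbius function of the Boolean lattice. The cumulant becomes

$$\sum_{\mathbf i,\mathbf j:\ i_a<j_a\,\forall a}\ \prod_ap_a(i_a,j_a)\sum_S(-1)^{|S|}1_\Omega(\mathbf i^S)=\sum_{\mathbf l\in\Omega}\prod_a\Big[\sum_{j>l_a}p_a(l_a,j)-\sum_{i<l_a}p_a(i,l_a)\Big]. \tag{S9}$$

The sums converge absolutely by the Cauchy–Schwarz inequality. The case $D=1$ identifies each bracket with $u_a(l_a)$, which proves (7). The limit $\tilde f_a\to\delta$ follows from continuity of the orbitals.

In a box with $q=\pi\ell/L$, the matrix element of $\cos qx$ between sine modes $n,n'\ge1$ is $(\delta_{|n-n'|,\ell}-\delta_{n+n',\ell})/2$. Once $\ell$ or more modes are filled, the variance is $\ell/4$. This saturation is familiar from traces of random matrices [15]. Thus $u$ vanishes beyond the first $\ell$ levels and sums to $\ell/4$, which gives (8).

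### Exact formula for the harmonic trap

Take $f=e^{-iqx}$, $\tilde f=\delta(x)$ and $t=q^2/4$. Only even levels contribute, since odd orbitals $\varphi_i$ vanish at the origin. Mehler's formula [16] gives

$$\sum_iz^i\varphi_{2i}(0)\varphi_{2i}(x)=[\pi(1-z)]^{-1/2}\exp\Big[-\frac{x^2(1+z)}{2(1-z)}\Big].$$

A Gaussian integral then yields

$$\sum_{i,j}p(2i,2j)\,Z^iz^{j-i}=\frac{1}{\sqrt{\pi(1-Z)}}\sum_{d\in\mathbb Z}c_dz^d,\qquad\sum_dc_dz^d=\exp\Big[t\,\frac{z+Z/z-1-Z}{1-Z}\Big].$$

Since $p$ is symmetric, we have $\sum_iZ^iu(2i)=F/\sqrt{\pi(1-Z)}$, where $F=\sum_d{\rm sgn}(d)\,c_d$. The coefficients obey

$$(1-Z)\partial_tc_d=c_{d-1}+Zc_{d+1}-(1+Z)c_d,\qquad c_{-1}=Zc_1 .$$

Hence $\partial_tF=c_0$, with $F=0$ at $t=0$. By the Hardy–Hille formula [16],

$$c_0=e^{-t\frac{1+Z}{1-Z}}I_0\Big(\frac{2t\sqrt Z}{1-Z}\Big)=(1-Z)\sum_jZ^je^{-t}L_j(t)^2 .$$

Therefore $F=(1-Z)\sum_jZ^j\Lambda_j(t)$. The occupied even orbitals $(2i_1,2i_2)$ are those with $i_1+i_2\le J$. Equation (7) thus gives

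$$\sum_JZ^Js_3=\frac{F_1F_2}{\pi(1-Z)^2}, \tag{S10}$$

where $F_a$ is $F$ at $t=t_a$. This is (9). The limit $t_a\to\infty$ gives the stated central density.

The table follows from $\Lambda_j=1-e^{-t}\sum_{i=0}^j(L_i-L_{i-1})^2$, with $L_{-1}=0$. This identity is checked by differentiating and using $L_i'-L_{i-1}'=-L_{i-1}$.

### Large-$N$ asymptotics

Put $Z=e^{-4\eta}$ and $\zeta=\tanh\eta$. The integral representation of $I_0$, integrated over $t$, gives

$$F=1-\frac1\pi\int_\zeta^{1/\zeta}\frac{e^{-tz}\,dz}{z\sqrt{(z-\zeta)(1/\zeta-z)}} .$$

For nonreal $\zeta$ with ${\rm Re}\,\zeta\ge0$, deform the path into two horizontal rays. With principal roots,

$$F=1-Q(\zeta)-Q(1/\zeta),\qquad Q(\zeta)=\frac{\sqrt\zeta}{\pi}\int_0^\infty\frac{e^{-t(\zeta+u)}\,du}{(\zeta+u)\sqrt u\,\sqrt{1-\zeta(\zeta+u)}} . \tag{S11}$$

Cauchy's formula applied to (S10) reads

$$\pi s_3=\frac1{2\pi}\int dy\,\frac{e^{\nu\eta}F_1F_2}{\sinh^22\eta},\qquad\eta=0^++iy, \tag{S12}$$

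with the integral over one period, of length $\pi/2$. Here $\zeta=i\tan y$ and $t_a=\nu\cos^2y_a$. We use a smooth cutoff to separate a small neighborhood of $y=0$ from the rest.

*Near $y=0$.* Replacing the last square root in $Q$ by 1 gives ${\rm erfc}\sqrt{t\zeta}$. Keeping the remainder, we have

$$1-Q(\zeta)=\sqrt\zeta\Big[\sqrt{\frac t\pi}\int_0^1\frac{e^{-\lambda t\zeta}}{\sqrt\lambda}\,d\lambda+\frac{\zeta\,e^{-t\zeta}}{\sqrt t}\,r_1\Big],\qquad Q(1/\zeta)=\frac{\zeta^{3/2}e^{-t/\zeta}}{\sqrt t}\,r_2 .$$

On the imaginary axis, the radicands $1-\zeta^2\mp\zeta u$ have real part at least 1. Hence $r_1$ is smooth in $y$, and $r_2$ is smooth on each side of $y=0$, with derivatives bounded uniformly for $t\ge1$. Both remain bounded for small $\zeta$ with ${\rm Re}\,\zeta>0$. At fixed $\nu$, the integrand of (S12) is thus a simple pole at $\eta=0$ plus a bounded function.

The terms without $Q(1/\zeta)$ are superpositions of integrals with phase $\nu y-t'\tan y$, where $0\le t'\le t_1+t_2$. In the topological region $t_1+t_2<\nu$, so the derivative of this phase exceeds $c\nu$ near $y=0$. These terms therefore equal the residue at the pole, $\sqrt{t_1t_2}/\pi$, up to $O(\nu^{-\infty})$. This is the topological value.

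The other terms contain $t_a\cot y$ in their phase, whose derivative is of order $\nu/y^2$. Integration by parts shows that they are $O(\nu^{-\infty})$.

*Away from $y=0$.* Take the period to be $0<y<\pi/2$. From (S11),

$$Q(\zeta)=\frac{e^{-t\zeta}}{\sqrt{\pi t\zeta(1-\zeta^2)}}\,[1+O(1/\nu)],$$

and the same error bound holds for derivatives of the bracket. We expand $F_1F_2$, whose constant term contributes $O(\nu^{-\infty})$.

The term $-Q_a(\zeta)$ has phase $\nu y-t_a\tan y$. It is stationary only at $y_a$, where its second derivative is $-2\nu\tan y_a$. The term $-Q_a(1/\zeta)$ gives the complex conjugate, through $y\mapsto\pi/2-y$. By stationary phase [17], their sum is

$$\frac{\sin[\nu(y_a-\sin y_a\cos y_a)]}{4\pi\nu\sin^3y_a\cos y_a}+O(\nu^{-2}).$$

The products of two $Q$'s have amplitude $O(1/\nu)$. Their phases are $\nu y$ plus two terms of the form $-t_a\tan y$ or $t_a\cot y$, each with third derivative below $-c\nu$. Van der Corput's lemma [17] bounds these integrals by $O(\nu^{-4/3})$.

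Dividing by $\sqrt{t_1t_2}/\pi=\nu\cos y_1\cos y_2/\pi$ gives (10) and completes the proof of Result 4.
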